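\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hF}{\hat{F}}
\newcommand{\bS}{\bar{S}}
\newcommand{\bT}{\bar{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
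\newtheorem{example}[equation]{Example}

\title[Strong convergence of random groups]{Strong convergence of the free group on $n$ generators modulo $n+u$ random relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the free profinite group on $n$ generators modulo $n+u$ random relations converges to the Liu--Wood random group in total variation exactly when $u\geq -1$, and we find the asymptotics of the distance. For $u\leq -2$ the distributions are mutually singular. In that case we show that they separate abruptly at permutation degree about $2n/(|u|-1)$, and we give the limiting profile of this cutoff.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $n\geq 1$ and $u>-n$ be integers, and let $X_{u,n}$ be the quotient of the free profinite group $\hF_n$ by $n+u$ independent Haar random relations. Liu and Wood \cite[Theorem 1.1]{LW} proved that the distribution $\mu_{u,n}$ of $X_{u,n}$ converges weakly to a probability measure $\mu_u$ as $n\to\infty$, and they asked whether the convergence is strong \cite[Section 1]{LW}. We answer this question for every $u$.

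We first recall the space on which these measures live. For a set $S$ of finite groups, $\bS$ is its closure under subgroups, quotients and finite direct products, and $X^{\bS}$ is the pro-$\bS$ completion of a profinite group $X$. The space $\cP$ consists of the isomorphism classes of those $X$ for which $X^{\bT}$ is finite whenever $T$ is finite. Its basic open sets are $U_{T,H}=\{X\mid X^{\bT}\simeq H\}$ with $T$ finite. Weak convergence controls one finite set $T$ at a time. We are interested in all Borel sets at once, that is, in the total variation distance
$$
D_{u,n}:=\sup_{A\subset \cP \text{ Borel}}|\mu_{u,n}(A)-\mu_u(A)|.
$$

\begin{theorem}\label{T:Main}
Let $u$ be an integer.
\begin{enumerate}
\item If $u\geq -1$, then $\mu_{u,n}$ converges to $\mu_u$ in total variation. More precisely,
$$
D_{u,n}=2^{-\max(n,n+u)}\prod_{i>|u|}(1-2^{-i})+O(3^{-n-u}),
$$
with an absolute implied constant.
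\item If $u\leq -2$, then the measures $\mu_u$ and $\mu_{u,n}$, for $n>-u$, are pairwise mutually singular. In particular, there is a Borel set $A$ with $\mu_u(A)=1$ and $\mu_{u,n}(A)=0$ for all $n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:expansion} refines (1) by giving the first order term of $\mu_{u,n}(A)-\mu_u(A)$, uniformly in $A$. Our other two theorems say how much strong convergence survives when $u\leq -2$. Let $X_u$ be a random group with distribution $\mu_u$, and let $D_{u,n}(S)$ be the total variation distance between the distributions of $X_{u,n}^{\bS}$ and $X_u^{\bS}$. It is enough for $\bS$ to omit a single finite group.

\begin{theorem}\label{T:variety}
Let $u$ be any integer. Let $S$ be a set of finite groups, containing a non-trivial group, such that $\bS$ does not contain every finite group. Let $p$ be the least prime dividing the order of a group in $S$. Then
$$
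D_{u,n}(S)=\frac{p^{-\max(n,n+u)}}{p-1}\prod_{i>|u|}(1-p^{-i})+O_{u,S}\big((p+1)^{-n}\big).
$$
\end{theorem}

Next we let $S$ grow with $n$. We take $S=\{\Sym(k)\}$, so that $X^{\bS}$ determines all actions of $X$ on $k$ points. Define $r_p(X)$ by $|\Hom(X,\Z/p\Z)|=p^{r_p(X)}$, let $\Phi$ be the standard normal distribution function, and put
$$
\theta_{n,k}:=k^{1-n}\left(\frac{(k!/2)^{-u}}{k!}\right)^{1/2},
\qquad
\Psi_u(\theta):=\sum_{r\geq 0}\Prob(r_2(X_u)=r)\big(2\Phi(2^{r/2-1}\theta)-1\big).
$$
The probabilities here are explicit (see Equation~\eqref{E:rank}), and $\Psi_u$ increases continuously from $\Psi_u(0)=0$ to $\Psi_u(\infty)=1$.

\begin{theorem}\label{T:cutoff}
Let $u\leq -2$. Then
$$
\lim_{n\to\infty}\ \sup_{k\geq 2}\big|D_{u,n}(\{\Sym(k)\})-\Psi_u(\theta_{n,k})\big|=0.
$$
In particular, there are integers $k_n\sim 2n/(|u|-1)$ such that
$$
D_{u,n}(\{\Sym(k_n-1)\})\to 0\qquad\text{and}\qquad D_{u,n}(\{\Sym(k_n+1)\})\to 1.
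$$
\end{theorem}

Liu and Wood went beyond weak convergence for the sets $\{X\mid X^{\bS}\simeq H\}$ with $S$ arbitrary and $H$ finite \cite[Corollary 11.6]{LW}. Since then, weak convergence to $\mu_u$ has been shown to follow from convergence of moments (see Sawin and Wood \cite{SW} and the references there), and Jung and Lee \cite{JL} have found sharp conditions for it when the relations are not Haar distributed. To our knowledge, the question of strong convergence has remained open. For $S=\{\Z/p\Z\}$, the distance $D_{u,n}(S)$ concerns only the rank of a random matrix over $\F_p$, and Fulman and Goldstein \cite{FG} determined it up to a constant factor. Theorem~\ref{T:Main} shows that for $u\geq -1$ the whole group converges as fast as the rank of its relation matrix modulo $2$.

The earlier work closest to ours is that of Pagano and Shusterman \cite{PS}. They proved that $X_u$ is almost surely finitely presented, and found the tail of the distribution of its number of generators \cite[Theorems 1.3 and 1.5]{PS}. We use a weak form of their tail estimate (Lemma~\ref{L:tail}). They also proved that $X_u$ is almost surely positively finitely generated for $u\geq -1$, and almost surely not for $u\leq -2$ \cite[Theorem 1.6]{PS}. So the dividing line in Theorem~\ref{T:Main} first appeared in their work, as a property of the limit $\mu_u$, and their theorem is a qualitative counterpart of our estimate for maximal subgroups in Proposition~\ref{P:error}. Our results compare this limit with the measures $\mu_{u,n}$.

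After fixing notation in Section~\ref{S:notation}, we show in Section~\ref{S:compare} that the ratio $\mu_{u,n}(U_{T,H})/\mu_u(U_{T,H})$ is at least the probability that $n$ random elements generate $H$, times explicit correction factors. Since both measures have mass $1$, a lower bound is all that we need. We estimate the probability of generation by a sum over maximal subgroups, as in \cite{KL,Mann}. In Section~\ref{S:count} we see that a permutation group $K$ enters the average of this sum with weight $|K|^{-u-1}$. When $u\geq -1$ the order of $K$ therefore does no harm, and the enumeration of primitive groups by Jaikin-Zapirain and Pyber \cite{JP} gives bounds independent of $T$. This proves Theorems~\ref{T:Main}(1) and \ref{T:variety} in Section~\ref{S:TV}.

When $u\leq -2$, there are so many alternating quotients that their number reveals $n$, and this proves Theorem~\ref{T:Main}(2) in Section~\ref{S:alt}. Theorem~\ref{T:cutoff} is more delicate, because the sum over maximal subgroups is small only up to about half of the true cutoff. Beyond that point the probability of generation is tiny, and it is cancelled by one of the correction factors. In Section~\ref{S:cutoff} we compute this cancellation for the alternating and symmetric quotients of degree above $k/2$, and show that all other primitive quotients are negligible. Section~\ref{S:examples} gives examples. Our proofs depend on the classification of finite simple groups through the results we quote.

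Some natural questions remain. For $u\geq -1$ and large $n$, is $\mu_{u,n}$ absolutely continuous with respect to $\mu_u$? Is Theorem~\ref{T:expansion} the start of a full expansion in $2^{-n},3^{-n},4^{-n},\dots$?

\section{Notation and quoted results}\label{S:notation}

\subsection{Notation}
Throughout, $t:=n+u\geq 1$ is the number of relations. Homomorphisms are continuous, generation is topological, and $x^+=\max(x,0)$. We write $d(X)$ for the least number of generators of $X$. For a finite group $H$, we let $P_n(H)=|\Sur(\hF_n,H)|/|H|^n$. We let $s_j(H)$ be the number of subgroups of index $j$ in $H$, and $M_j(H)$ the number of these that are maximal.

For a finite group $K$ we have $\E|\Sur(X_{u,n},K)|=P_n(K)|K|^{-u}$. The function $|\Sur(\cdot,K)|$ is non-negative and locally constant on $\cP$, so weak convergence gives
\begin{equation}\label{E:moment}
\E|\Sur(X_u,K)|\leq |K|^{-u}.
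\end{equation}

\subsection{The measures on basic open sets}\label{SS:LW}
Let $T$ be a finite set of finite groups and $H\in\bT$. Let $\cA_H$ be the set of isomorphism classes of finite simple $H$-modules, and put $q_G=|\End_H(G)|$ for $G\in\cA_H$. Let $\cN$ be the set of isomorphism classes of groups $\Gamma^j$, with $\Gamma$ finite non-abelian simple and $j\geq 1$. There are at most two simple groups of each order, so $\cN$ has at most $g$ members of order $g$. Also $|\Out(\Gamma)|\leq|\Gamma|$, because $d(\Gamma)=2$.

For $G\in\cA_H\cup\cN$, let $\mathcal{E}(G)$ be the set of surjections $E\to H$, up to isomorphism over $H$, such that $E\in\bT$ and the kernel is a minimal normal subgroup of $E$ isomorphic to $G$ (as an $H$-module if $G\in\cA_H$). We write $\Aut_H(E)$ for the automorphisms of $E$ over $H$. If $n\geq d(H)$, fix a surjection $\rho:\hF_n\to H$. It has $|G|^n$ lifts to $E$, and we let $\phi(E)$ be the number of these that are surjective. Define $\lambda(G)$ and $m(G)$ by
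\begin{align*}
\frac{\lambda(G)}{q_G-1}&=\sum_{E\in\mathcal{E}(G)}\frac{1}{|\Aut_H(E)|},&
\frac{q_G^{m(G)}-1}{q_G-1}&=\sum_{E\in\mathcal{E}(G)}\frac{\phi(E)}{|\Aut_H(E)|}&&\text{for }G\in\cA_H,\\
\lambda(G)&=\sum_{E\in\mathcal{E}(G)}\frac{1}{|\Aut_H(E)|},&
m(G)&=\sum_{E\in\mathcal{E}(G)}\frac{\phi(E)}{|\Aut_H(E)|}&&\text{for }G\in\cN.
\end{align*}
If $n<d(H)$, we define $\lambda(G)$ in the same way and put $m(G)=0$. By \cite[Theorem 8.1, Corollaries 8.8 and 8.10]{LW}, the $m(G)$ are non-negative integers, $\mathcal{E}(G)$ is empty for all but finitely many $G$, and
\begin{align}
\mu_{u,n}(U_{T,H})&=\frac{P_n(H)}{|\Aut(H)||H|^u}\prod_{G\in\cA_H}\prod_{i=0}^{m(G)-1}\left(1-\frac{q_G^i}{|G|^{t}}\right)\prod_{G\in\cN}(1-|G|^{-t})^{m(G)},\label{E:fixedn}\\
\mu_u(U_{T,H})&=\frac{1}{|\Aut(H)||H|^u}\prod_{G\in\cA_H}\prod_{i=1}^{\infty}\left(1-\frac{\lambda(G)}{q_G^i|G|^{u}}\right)\prod_{G\in\cN}e^{-\lambda(G)|G|^{-u}}.\label{E:limit}
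\end{align}
The case $T=\{\Z/p\Z\}$ is the classical formula
\begin{equation}\label{E:rank}
\Prob(r_p(X_u)=r)=p^{-r(r+u)}\prod_{i>r+u}(1-p^{-i})\prod_{i=1}^r(1-p^{-i})^{-1},
\end{equation}
which vanishes for $r<-u$.

\subsection{Permutation groups}\label{SS:perm}
We use the following results.
\begin{itemize}
\item[(P1)] (Jaikin-Zapirain and Pyber \cite{JP}.) There is an absolute constant $c$ such that $\Sym(j)$ has at most $j^{cd}$ conjugacy classes of $d$-generated primitive subgroups, and at most $2^{cdj}$ conjugacy classes of $d$-generated transitive subgroups. (The second bound also follows from the first, applied to the groups $\Alt(5)\wr K$ of degree $5^j$.)
\item[(P2)] (Pyber and Shalev \cite{PyS}.) The group $\Sym(j)$ has at most $j^{O(\log j)}$ conjugacy classes of primitive subgroups.
\item[(P3)] (Praeger and Saxl \cite{PrS}.) A primitive subgroup of $\Sym(j)$ not containing $\Alt(j)$ has order less than $4^j$.
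\item[(P4)] (Mar\'oti \cite[Theorem 1.1]{Mar}.) If $K$ is primitive of degree $j\geq 2$, then either $\log|K|=O(\log^2 j)$, or $\Alt(a)^s\leq K\leq \Sym(a)\wr\Sym(s)$ in the product action on $s$-tuples of $i$-element subsets, where $a\geq 5$, $1\leq i\leq a/2$ and $j=\binom{a}{i}^s$.
\item[(P5)] (Babai, Cameron and P\'alfy \cite{BCP}.) For each $a$ there is a $b$ such that every $K\leq\Sym(j)$ with no section isomorphic to $\Alt(a)$ has $|K|\leq 2^{bj}$, and has $|K|\leq j^b$ if it is primitive.
\end{itemize}

\section{Comparison of $\mu_{u,n}$ and $\mu_u$ on basic open sets}\label{S:compare}

In this section, $T$ is a finite set of finite groups and $H\in\bT$. We define
$$
\Delta(H):=\sum_{G\in\cN}|G|^{-u}\big(\lambda(G)-m(G)|G|^{-n}\big),
\qquad
\Lambda(H):=\sum_{G\in\cN}\lambda(G)|G|^{-t-u}.
$$
Every term of $\Delta(H)$ is non-negative, because $\phi(E)\leq|G|^n$. All our upper bounds on total variation come from the following inequality.

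\begin{theorem}\label{T:compare}
If $p$ is a prime with $\Z/p\Z\in\bT$, then
$$
\mu_{u,n}(U_{T,H})\geq\left(1+\frac{p^{-t}}{p-1}\right)P_n(H)\,e^{\Delta(H)-\Lambda(H)}\,\mu_u(U_{T,H}).
$$
\end{theorem}

We first determine the abelian multiplicities. For large $n$ the next lemma is observed in \cite[Section 8]{LW}, but we need it for every $n\geq d(H)$.

\begin{lemma}\label{L:mult}
If $n\geq d(H)$, $G\in\cA_H$ and $\mathcal{E}(G)\neq\emptyset$, then $q_G^{m(G)}=\lambda(G)|G|^n$.
\end{lemma}

\begin{proof}
If $E\in\mathcal{E}(G)$, then $E\times_H E\simeq G\rtimes E$ lies in $\bT$ and surjects onto $G\rtimes H$. So the split extension is in $\mathcal{E}(G)$. Since $G$ is a simple module, the image of a non-surjective lift of $\rho$ is a complement to $G$, and each complement is the image of exactly one lift. Thus $\phi(E)=|G|^n$ for non-split $E$. For the split extension we have $\phi(E)=|G|^n-|Z^1(H,G)|$ and $|\Aut_H(E)|=(q_G-1)|Z^1(H,G)|$. Summing over $E$ gives $q_G^{m(G)}-1=\lambda(G)|G|^n-1$.
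\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
We may assume $n\geq d(H)$, as otherwise $P_n(H)=0$. We compare Equations~\eqref{E:fixedn} and \eqref{E:limit} one $G$ at a time. Call the two factors belonging to $G$ respectively $A_G$ and $B_G$. Both are $1$ if $\mathcal{E}(G)$ is empty.

Let $G\in\cA_H$ with $\mathcal{E}(G)\neq\emptyset$. Since $|G|$ is a power of $q_G$, any negative term in the product $A_G$ is preceded by a zero term, so $A_G\geq 0$. By Lemma~\ref{L:mult},
$$
B_G=\prod_{i\geq 1}(1-q_G^{m(G)-i}|G|^{-t})=A_G\prod_{i\geq 1}(1-q_G^{-i}|G|^{-t}).
$$
Hence $A_G\geq B_G\geq 0$. For $G=\Z/p\Z$ with trivial action, we have $H\times G\in\mathcal{E}(G)$, and the same identity gives $A_G\geq(1+\sum_{i\geq 1}p^{-i-t})B_G=(1+p^{-t}/(p-1))B_G$.

Let $G\in\cN$ and $x=|G|^{-t}\leq 1/60$. From $\log(1-x)\geq -x-x^2$ and $m(G)\leq\lambda(G)|G|^n$ we get
$$
\log A_G-\log B_G\geq |G|^{-u}\big(\lambda(G)-m(G)|G|^{-n}\big)-\lambda(G)|G|^{-t-u}.
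$$
Taking the product over all $G$ proves the theorem.
\end{proof}

To bound $\Lambda(H)$ we will use the following lemma.

\begin{lemma}\label{L:lambda}
If $d(H)\leq d$ and $G=\Gamma^j\in\cN$ with $\Gamma$ simple, then $\lambda(G)\leq s_j(H)|G|^d$.
\end{lemma}

\begin{proof}
Since $G$ has trivial center, an extension of $H$ together with an identification of its kernel with $G$ is determined up to isomorphism by the outer action $H\to\Out(G)=\Out(\Gamma)\wr\Sym(j)$. Each $E\in\mathcal{E}(G)$ therefore gives at least $|\Aut(G)|/|\Aut_H(E)|$ outer actions, all transitive on the $j$ factors, and different $E$ give different ones. There are $(j-1)!\,s_j(H)$ transitive homomorphisms $H\to\Sym(j)$, and each has at most $|\Out(\Gamma)|^{jd}\leq|G|^d$ lifts to $\Out(G)$. The lemma follows because $|\Aut(G)|\geq j!$.
\end{proof}

\section{Counting generators and subgroups of $X_u$}\label{S:count}

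In this section we give the two estimates that let us apply (P1) to $X_u$.

\begin{lemma}\label{L:subgroups}
Let $K\leq\Sym(j)$ be transitive. The expected number of open subgroups of index $j$ in $X_u$ on whose cosets $X_u$ induces a group permutation isomorphic to $K$ is at most $j|K|^{-u-1}$.
\end{lemma}

\begin{proof}
Each such subgroup is the stabilizer of the point $1$ for exactly $(j-1)!$ homomorphisms $X_u\to\Sym(j)$ with image conjugate to $K$. There are at most $j!/|K|$ conjugates of $K$. Now apply Equation~\eqref{E:moment}.
\end{proof}

The next lemma is a weak form of \cite[Theorems 1.3 and 1.5]{PS}. The argument is that of Pagano and Shusterman. We include it for completeness, and because we need uniformity in $u$.

\begin{lemma}\label{L:tail}
For each $w\geq 0$ there is a $d_0$ such that $\Prob(d(X_u)>d)\leq 2^{-d^2/2}$ for all $u\geq -w$ and $d\geq d_0$.
\end{lemma}

\begin{proof}
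By Equation~\eqref{E:moment}, a finite group $J$ is a quotient of $X_u$ with probability at most $|J|^w/|\Aut(J)|$. Suppose $d(X_u)>d$, and take a finite quotient of least order that is not $d$-generated. By \cite[Theorem 1.4]{DVL}, it has the form
$$
L_\ell=\{(x_1,\dots,x_\ell)\in L^\ell\mid x_1G=\dots=x_\ell G\},
$$
where $L$ has a unique minimal normal subgroup $G$, which is non-abelian or complemented. By \cite{LM}, we have $d(L)\leq\max(2,d(L/G))\leq d$. Note that $L_\ell$ surjects onto $L_{\ell'}$ for $\ell'\leq\ell$.

Suppose $G$ is abelian. Then $L=G\rtimes K$, where $G=\F_q^b$, $K\leq\GL_b(\F_q)$ and $\End_K(G)=\F_q$. The group $L_\ell$ is $d$-generated if $q^\ell|Z^1(K,G)|\leq|G|^d$ \cite[Theorem 2.7]{DVL}, and $|H^1(K,G)|<|G|$ by \cite{AG}. So $\ell>\ell':=(d-2)b$. We have $|L_{\ell'}|\leq q^{b^2(d-1)}$ and $|\Aut(L_{\ell'})|\geq|\GL_{\ell'}(\F_q)|\geq q^{b^2(d-2)^2}/4$, and there are at most $q^{b^2d}$ choices of $K$. Thus this case has probability at most
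$$
4\sum_{q\geq 2}\sum_{b\geq 1}q^{-b^2((d-2)^2-d-w(d-1))}=2^{-d^2+O_w(d)}.
$$

Suppose $G=\Gamma^b$ is non-abelian of order $g$, so that $L\leq\Aut(G)$. Let $C$ be the group of automorphisms of $L$ that are trivial on $L/G$. It embeds in $\Aut(G)$, and its image in $\Out(\Gamma)\wr\Sym(b)$ centralizes a subgroup transitive on the $b$ factors. Hence $|C|\leq gb|\Out(\Gamma)|\leq g^2$. The group $L_\ell$ is $d$-generated if $\ell|C|\leq g^dP_d(L)/P_d(L/G)$ \cite[Theorem 2.7]{DVL}, and $P_d(L)/P_d(L/G)\geq 1/2$ for $d\geq d(L)$ by \cite{DL}. So $\ell>\ell':=g^{d-3}$. As $|\Aut(G)|\leq g^g$, we have $|L_{\ell'}|\leq g^{\ell'+g}$, and there are at most $g^{1+gd}$ choices of $L$ for each $g$. Also $|\Aut(L_{\ell'})|\geq \ell'!\geq g^{(d-4)\ell'}$. For $d$ large in terms of $w$, this case has probability at most
$$
\sum_{g\geq 60}g^{1+gd+w(\ell'+g)-(d-4)\ell'}\leq\sum_{g\geq 60}g^{-g^{d-3}}\leq 2^{-d^2}.\qedhere
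$$
\end{proof}

\section{Convergence in total variation}\label{S:TV}

In this section, $S$ is a set of finite groups containing a non-trivial group, and $p$ is the least prime dividing the order of a group in $S$. We assume that $u\geq -1$, or that $\bS$ does not contain every finite group. Implied constants depend only on $p$ if $u\geq -1$, and on $u$ and $S$ otherwise. Our goal is the following theorem.

\begin{theorem}\label{T:expansion}
Let $\gamma(X)=(p^{-u}+1-p^{r_p(X)})/(p-1)$. Uniformly over Borel sets $A\subset\cP$,
$$
\Prob(X_{u,n}^{\bS}\in A)=\Prob(X_u^{\bS}\in A)+p^{-n}\,\E\big(\gamma(X_u)\one_{X_u^{\bS}\in A}\big)+O\big((p+1)^{-t}\big).
$$
\end{theorem}

The main step is to bound the losses in Theorem~\ref{T:compare} on average, independently of $T$. Put $Z(H)=\sum_{j>p}M_j(H)j^{-n}$.

\begin{proposition}\label{P:error}
Uniformly over finite sets $T\subset\bS$, the random group $H=X_u^{\bT}$ satisfies
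$$
\E\min\big(1,Z(H)+\Lambda(H)\big)=O\big((p+1)^{-t}\big).
$$
\end{proposition}

\begin{proof}
Choose $b\geq\max(0,-u-1)$ such that every transitive $K\in\bS$ of degree $j$ satisfies
$$
|K|^{-u-1}\leq 2^{bj},\qquad\text{and}\qquad j|K|^{-u-1}\leq j^{b-u}\ \text{ if $K$ is primitive}.
$$
If $u\geq -1$, we take $b=0$, using $|K|\geq j$. Otherwise $\bS$ omits some alternating group, which is then not a section of any group in $\bS$, and $b$ exists by (P5).

We may assume that $t$ is large. Let $d=\lfloor t/(4c+4)\rfloor$, with $c$ as in (P1), so that $(c+1)d+2b+3\leq t/2$. Let $B$ be the event $d(X_u)\leq d$. By Lemma~\ref{L:tail} with $w=b+1$, its complement has probability $O((p+1)^{-t})$. It remains to bound $\E(\one_BZ(H))$ and $\E(\one_B\Lambda(H))$.

Let $\nu_j$ be the number of conjugacy classes of $d$-generated primitive subgroups of $\Sym(j)$. Lemma~\ref{L:subgroups} gives $\E(\one_BM_j(H))j^{-n}\leq\nu_jj^{b-t}$. For $j\leq(p+1)^2$ we use $\nu_j\leq 2^{j!}=O(1)$, and for larger $j$ we use (P1). This gives
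$$
\E(\one_BZ(H))\leq O\big((p+1)^{-t}\big)+\sum_{j>(p+1)^2}j^{-t/2}=O\big((p+1)^{-t}\big).
$$

If $p>2$, then all groups in $\bS$ are solvable by the Feit--Thompson theorem, so $\Lambda(H)=0$. Let $p=2$ and $G=\Gamma^j\in\cN$. By Lemma~\ref{L:subgroups} and (P1), we have $\E(\one_Bs_j(H))\leq j2^{(b+cd)j}\leq|G|^{1+b+cd}$. By Lemma~\ref{L:lambda} and $-u\leq b+1$,
$$
\E(\one_B\lambda(G))|G|^{-t-u}\leq|G|^{(c+1)d+2b+2-t}\leq|G|^{-1-t/2}.
$$
Therefore $\E(\one_B\Lambda(H))\leq\sum_{g\geq 60}g^{-t/2}=O(3^{-t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:expansion}]
Let $T\subset\bS$ be a finite set containing $\Z/p\Z$, let $X\in\cP$, and let $H=X^{\bT}$. No prime less than $p$ divides $|H|$, so every proper subgroup of $H$ has index at least $p$, and those of index $p$ are normal. Put
$$
\delta=\frac{p^{-t}}{p-1},\qquad y=M_p(H)p^{-n}=\frac{p^{r_p(X)}-1}{p-1}\,p^{-n},\qquad R=\min(1,Z(H)+\Lambda(H)).
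$$
Then $p^{-n}\gamma(X)=\delta-y$, and $\int y\,d\mu_u\leq\delta$ by Equation~\eqref{E:moment}.

A tuple that does not generate $H$ lies in a maximal subgroup, so $P_n(H)\geq 1-y-Z(H)$. Since $P_n(H)e^{-\Lambda(H)}$ is at least $\max(0,P_n(H)-\Lambda(H))$, it is at least $1-y-R$. Theorem~\ref{T:compare} now gives
$$
\mu_{u,n}(U_{T,H})\geq(1+\delta-y-\delta y-2R)\,\mu_u(U_{T,H}).
$$
Consider the finite signed measure $\tau=\mu_{u,n}-(1+p^{-n}\gamma)\mu_u$. Summing over $H$ and using Proposition~\ref{P:error}, we see that any union $V$ of sets $U_{T,H}$, with $T$ fixed, satisfies
$$
\tau(V)\geq-\delta^2-2\int R\,d\mu_u\geq-\eta,
$$
where $\eta=O((p+1)^{-t})$ does not depend on $T$ or $V$. We also have $\tau(\cP)=\int y\,d\mu_u-\delta\leq 0$, and so $\tau(V)=\tau(\cP)-\tau(\cP\setminus V)\leq\eta$.

As $T$ varies, the sets $V$ form an algebra. By the monotone class theorem, $|\tau(V)|\leq\eta$ for all $V$ in the $\sigma$-algebra that it generates. Let $T_1\subset T_2\subset\cdots$ be finite sets with union $\bS$. For a basic open set $U$, we have $X^{\bS}\in U$ if and only if $X^{\bT_i}\in U$ for all large $i$. So this $\sigma$-algebra contains $\{X\mid X^{\bS}\in A\}$ for every Borel set $A$, which proves the theorem.
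\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Main}(1) and \ref{T:variety}]
Passing to complements shows that the absolute value in the definition of total variation may be dropped. Since $\gamma(X)$ depends only on $X^{\bS}$, Theorem~\ref{T:expansion} gives
$$
D_{u,n}(S)=p^{-n}\E\big(\gamma(X_u)^+\big)+O\big((p+1)^{-t}\big).
$$
By Equation~\eqref{E:rank}, almost surely $r_p(X_u)\geq\max(0,-u)$, and equality has probability $\prod_{i>|u|}(1-p^{-i})$. When equality holds we have $\gamma=p^{-\max(0,u)}/(p-1)$, and otherwise $\gamma\leq 0$. This proves Theorem~\ref{T:variety}. Taking $S$ to be the set of all finite groups, so that $p=2$, proves Theorem~\ref{T:Main}(1).
\end{proof}

\section{Alternating and symmetric quotients}\label{S:alt}

In this section we find the joint distribution of the numbers of alternating and symmetric quotients, and use it to prove Theorem~\ref{T:Main}(2).

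For $a\geq 7$, let $N_a^+(X)$ and $N_a^-(X)$ be the numbers of open normal subgroups of $X$ with quotient $\Alt(a)$ and $\Sym(a)$ respectively. Let $\epsilon_a^+=1-P_n(\Alt(a))$. Let $\epsilon_a^-$ be the probability that $n$ independent uniform permutations with prescribed signs, not all $+1$, fail to generate $\Sym(a)$. It does not depend on the signs, because Nielsen transformations act transitively on the non-trivial sign vectors. Given $r\geq 0$, we put
$$
\beta_a=\beta_a^+=\frac{|\Alt(a)|^{-u}}{a!},\qquad\beta_a^-=(2^r-1)\beta_a.
$$

\begin{proposition}\label{P:Poisson}
Condition on $r_2(X)=r$. Under $\mu_{u,n}$, the $N_a^\pm$ are independent binomial random variables with means $\beta_a^\pm(1-\epsilon_a^\pm)$. Under $\mu_u$, they are independent Poisson random variables with means $\beta_a^\pm$.
\end{proposition}

For simple quotients this goes back to Dunfield and Thurston \cite[Theorem 3.10]{DT}, and like them we use an argument of Hall \cite{Hall}. For a profinite group $F$, let $F^{\rm sq}$ be the closed subgroup generated by the squares, so $F/F^{\rm sq}$ is the largest elementary abelian $2$-quotient.

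\begin{lemma}\label{L:Hall}
Let $\psi_i:F\to K_i$ be finitely many surjections with distinct kernels, where $K_i$ is $\Alt(a_i)$ or $\Sym(a_i)$ and $a_i\geq 7$. Then the image of $F^{\rm sq}$ in $\prod_iK_i$ is $\prod_i\Alt(a_i)$.
\end{lemma}

\begin{proof}
We have $\psi_i(F^{\rm sq})=\Alt(a_i)$, and $\ker\psi_i$ is the centralizer in $F$ of $F^{\rm sq}/(F^{\rm sq}\cap\ker\psi_i)$. So the restrictions of the $\psi_i$ to $F^{\rm sq}$ still have distinct kernels. Surjections onto non-abelian simple groups with distinct kernels are jointly surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Poisson}]
Condition on the images of the relations in $\hF_n/\hF_n^{\rm sq}$. These determine the $2^r$ characters $\chi:\hF_n\to\{\pm1\}$ that kill the relations. A surjection $\psi$ from $\hF_n$ to $\Alt(a)$ or $\Sym(a)$ can factor through $X_{u,n}$ only if $\sgn\circ\psi$ is one of them. For each such $\chi$, the surjections with $\sgn\circ\psi=\chi$ have $|\Alt(a)|^n(1-\epsilon_a^\pm)/a!$ different kernels, where the sign is $+$ exactly when $\chi$ is trivial. By Lemma~\ref{L:Hall}, the events that these kernels contain all the relations are independent, over all $a$ and $\chi$, and each has probability $|\Alt(a)|^{-t}$. This proves the statement for $\mu_{u,n}$.

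For fixed $a$, we have $\epsilon_a^\pm\to 0$ as $n\to\infty$. The functions $r_2$ and $N_a^\pm$ are locally constant on $\cP$, so weak convergence gives the statement for $\mu_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(2)]
Write $\mu_{u,\infty}=\mu_u$ and $P_\infty=1$. For $-u<n\leq\infty$, let $B_n$ be the Borel set of those $X$ such that
$$
\big|N_a^+(X)/\beta_a-P_n(\Alt(a))\big|\leq\beta_a^{-1/4}\quad\text{for all sufficiently large }a.
$$
Under $\mu_{u,n}$, the variable $N_a^+$ has mean $\beta_aP_n(\Alt(a))$ and variance at most $\beta_a$. So the displayed inequality fails for a given $a$ with probability at most $\beta_a^{-1/2}$. Since $u\leq -2$, we have $\beta_a\geq a!/4$, and the Borel--Cantelli lemma gives $\mu_{u,n}(B_n)=1$.

Let $n<n'\leq\infty$. If $n$ elements generate the stabilizer of a given point in $\Alt(a)$ and one more element moves that point, then together they generate $\Alt(a)$. Hence for large $a$,
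$$
P_{n'}(\Alt(a))-P_n(\Alt(a))\geq a^{-n}P_n(\Alt(a-1))(1-1/a)\geq a^{-n}/2,
$$
by Dixon's theorem that $P_2(\Alt(a))\to 1$ \cite{Dix}. This exceeds $2\beta_a^{-1/4}$ for large $a$. So the sets $B_n$ are pairwise disjoint.
\end{proof}

\section{The cutoff for $u\leq -2$}\label{S:cutoff}

This section is devoted to Theorem~\ref{T:cutoff}. We fix $u\leq -2$ and put $v=-u-1\geq 1$, so that $\theta_{n,a}^2=\beta_aa^{2-2n}=\frac12(a!/2)^va^{2-2n}$. Implied constants may depend on $u$. For large $n$ we have
\begin{align}
\theta_{n,a}^2&\leq a^{va+2-2n}\leq 2^{v+2-n}&&\text{if }2\leq a\leq\lceil n/v\rceil,\label{E:small}\\
\theta_{n,a}^2/\theta_{n,a-1}^2&=a^v(1-1/a)^{2n-2}\geq ne^{-8v}/(2v)&&\text{if }a\geq n/(2v).\label{E:ratio}
\end{align}
Most of the work is in the following case.

\begin{proposition}\label{P:critical}
Let $n\to\infty$ along a sequence, with $k=k(n)\geq n/v$ and $\theta_{n,k}\to\theta<\infty$. Then $D_{u,n}(\{\Sym(k)\})\to\Psi_u(\theta)$.
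\end{proposition}

We keep these hypotheses through Section~\ref{SS:critical}. Since $\theta_{n,k}$ is bounded and $\log k!\geq k\log k-k$, we have
\begin{equation}\label{E:nk}
\frac nv\geq\frac k2\left(1-\frac1{\log k}\right)-O(1).
\end{equation}
In particular $k\asymp n$. Let $T=\{\Sym(k)\}$ and $H=X_u^{\bT}$. We call a group \emph{large} if it is isomorphic to $\Alt(a)$ or $\Sym(a)$ with $k/2<a\leq k$, and sums and products over $a$ are over this range. We write $r$ and $N_a^\pm$ for the values of $r_2$ and $N_a^\pm$ at $X_u$, which are also their values at $H$. The symbol $o_P(1)$ denotes a random variable tending to $0$ in probability.

\subsection{Primitive quotients that are not large}

\begin{lemma}\label{L:chief}
Let $G$ be a minimal normal subgroup of a group $K\in\bT$, and let $C$ be its centralizer in $K$. Then $|G|\leq k!$ and $|K/C|\leq k!$. For $k$ sufficiently large, if $G\simeq\Alt(a)^s$ with $a>k/2$, then $s=1$ and $a\leq k$.
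\end{lemma}

\begin{proof}
The group $K$ is a quotient of a subdirect product $W$ of subgroups $Y_i\leq\Sym(k)$. The kernels of the projections $W\to Y_1\times\dots\times Y_i$ form a normal series whose $i$th factor is $W$-isomorphic to a normal subgroup of $Y_i$. By the Jordan--H\"older theorem, $G$ is a chief factor of some $Y=Y_i$, and $Y$ induces on it the same group $K/C$ of automorphisms (compare \cite[Lemma 6.11]{LW}). This gives the two bounds, and hence $a\leq k$.

It remains to show that $Y$ has at most one composition factor $\Alt(a)$. A subgroup of a product of symmetric groups of degree at most $k/2$ has none. So the kernel of the action of $Y$ on a longest orbit has none, and we may assume that $Y$ is transitive of degree at most $k$. If $Y$ is imprimitive, then both the size and the number of the blocks are at most $k/2$, and again there is none. If $Y$ is primitive, then by (P3) it is alternating or symmetric, or has order less than $4^k<a!/2$.
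\end{proof}

\begin{lemma}\label{L:gap}
There is a function $\omega=\omega(n)\to\infty$ such that every primitive group $K\in\bT$ of degree $j\geq 2$ that is not large satisfies $|K|^v\leq j^{n-\omega}$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{E:order}
\frac{\log|K|}{\log j}\leq\frac k2\left(1-\frac1{\log(k/2)}\right)+O(\log k).
\end{equation}
A minimal normal subgroup of $K$ is transitive, so its centralizer has order at most $j$. Thus $|K|\leq j\cdot k!$ by Lemma~\ref{L:chief}. If $j\geq k^3$, the left side of \eqref{E:order} is then at most $1+k/3$.

If $j<k^3$, we apply (P4). In its first case, the left side is $O(\log k)$. In its second case, primitivity makes $\Alt(a)^s$ a minimal normal subgroup of $K$. As $K$ is not large, Lemma~\ref{L:chief} gives $a\leq k/2$. We have $|K|\leq a!^ss!$ and $j\geq a^s$, so
$$
\frac{\log|K|}{\log j}\leq\frac{\log a!}{\log a}+\log s\leq a\left(1-\frac1{\log a}\right)+2+\log s.
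$$
Since $s\leq 3\log_2k$, this proves the claim.

By Equations~\eqref{E:nk} and \eqref{E:order},
$$
\frac nv-\frac{\log|K|}{\log j}\geq\frac{k\log 2}{2\log k\,\log(k/2)}-O(\log k),
$$
and the right side tends to infinity.
\end{proof}

Let $Z'(H)=\sum_M[H:M]^{-n}$, where $M$ runs over the maximal subgroups of $H$ such that the group induced by $H$ on the cosets of $M$ is not large.

\begin{lemma}\label{L:negligible}
We have $Z'(H)=o_P(1)$ and $\Lambda(H)=o_P(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:tail}, it is enough to work on the event $B$ that $d(X_u)\leq d$, for a fixed $d$. By (P1) and Lemmas~\ref{L:subgroups} and \ref{L:gap},
$$
\E(\one_BZ'(H))\leq\sum_{j\geq 2}j^{cd+1-\omega}\to 0.
$$
If $G=\Gamma^j\in\cN$ has $\lambda(G)\neq 0$, then $|G|\leq k!$ by Lemma~\ref{L:chief}, so $j\leq k^2$. On $B$ we then have $s_j(H)\leq j^{jd}\leq|G|^{2d\log k}$. By Lemma~\ref{L:lambda}, on $B$,
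$$
\Lambda(H)\leq\sum_{g\geq 60}g^{1+d+2d\log k-n-2u}\to 0.\qedhere
$$
\end{proof}

\subsection{The contribution of the large quotients}

\begin{lemma}\label{L:epsilon}
Uniformly for $k/2<a\leq k$, we have $\epsilon_a^\pm=(1+o(1))a^{1-n}$.
\end{lemma}

\begin{proof}
A uniform permutation of prescribed sign fixes one given point with probability $1/a$, and two given points with probability $1/(a(a-1))$. So the probability that $n$ of them have a common fixed point lies between $a^{1-n}(1-\frac12(a-1)^{1-n})$ and $a^{1-n}$.

A subgroup of $\Sym(a)$ that has no fixed point and does not contain $\Alt(a)$ lies in a group $Y$ of one of three kinds: the stabilizer of a subset of size between $2$ and $a/2$, the stabilizer of a non-trivial partition into equal blocks, or a primitive group not containing $\Alt(a)$. By (P2) and (P3), for large $a$ these form at most $a^{O(\log a)}$ conjugacy classes, and each has index $i\geq\binom a2$. Our permutations all lie in a common conjugate of $Y$ with probability at most $i(2/i)^n$. The total is at most $a^{O(\log a)}(4/(a(a-1)))^{n-1}$, which is $o(a^{1-n})$ because $a\asymp n$.
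\end{proof}

The next two lemmas give the two factors that cancel in Theorem~\ref{T:compare}.

\begin{lemma}\label{L:generate}
We have $P_n(H)\geq(1-o_P(1))\prod_{a,\pm}(1-\epsilon_a^\pm)^{N_a^\pm}$.
\end{lemma}

\begin{proof}
Let $\psi_i:H\to K_i$ be the surjections onto large groups, one for each kernel. Let $H_0=H/H^{\rm sq}\simeq(\Z/2\Z)^r$, and let $Q$ be the image of $H$ in $H_0\times\prod_iK_i$. If a lift to $H$ of a generating $n$-tuple of $Q$ fails to generate, then it lies in a maximal subgroup $M$ that surjects onto $Q$. A uniform lift lies in a given such $M$ with probability $[H:M]^{-n}$. No such $M$ contains any $\ker\psi_i$, so each is counted in $Z'(H)$. Thus $P_n(H)\geq(1-Z'(H))P_n(Q)$.

A uniform homomorphism $\hF_n\to Q$ surjects onto $H_0$ with probability at least $1-2^{r-n}$. Fix such a surjection to $H_0$. By Lemma~\ref{L:Hall} applied to $H$, the coordinates $\hF_n\to K_i$ are then independent, each given by uniform permutations with prescribed signs. These signs are not all $+1$ when $K_i$ is symmetric. By Lemma~\ref{L:Hall} applied to $\hF_n$, the map to $Q$ is surjective provided that the coordinates are surjective and have distinct kernels.

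Choose the coordinates one at a time, and write $N_a=N_a^++N_a^-$. Given the earlier ones, a coordinate of degree $a$ is surjective with a new kernel with probability at least $1-\epsilon_a^\pm-N_a\,a!\,|\Alt(a)|^{-n}$. Since $\epsilon_a^\pm\leq 1/2$ for large $n$, we obtain
$$
P_n(Q)\geq\Big(1-2^{r-n}-\sum_a 2N_a^2\,a!\,|\Alt(a)|^{-n}\Big)\prod_{a,\pm}(1-\epsilon_a^\pm)^{N_a^\pm}.
$$
Given $r$, Proposition~\ref{P:Poisson} shows that $\E(N_a^2)=O(4^ra!^{2v})$, so the sum over $a$ is $o_P(1)$. Lemma~\ref{L:negligible} completes the proof.
\end{proof}

\begin{lemma}\label{L:Delta}
If $d(H)\leq n$, then $\Delta(H)\geq\sum_{a,\pm}\beta_a^\pm\epsilon_a^\pm$.
\end{lemma}

\begin{proof}
The terms of $\Delta(H)$ are non-negative, and we keep only those with $G=\Alt(a)$ large. The extensions of $H$ by this $G$ are the $2^r$ pairwise non-isomorphic extensions
$$
E_\chi=\{(h,x)\in H\times\Sym(a)\mid\chi(h)=\sgn x\},\qquad\chi\in\Hom(H,\{\pm1\}).
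$$
They all lie in $\bT$, and restriction to $G$ gives $\Aut_H(E_\chi)\simeq\Sym(a)$. A lift of $\rho$ to $E_\chi$ is an $n$-tuple of permutations with signs prescribed by $\chi\circ\rho$. If the lift is surjective, then the tuple generates $\Alt(a)$ for trivial $\chi$, and $\Sym(a)$ otherwise. So $\phi(E_\chi)\leq|G|^n(1-\epsilon_a^\pm)$, with the corresponding sign. The term of $\Delta(H)$ belonging to $G$ is therefore
$$
\beta_a\sum_\chi\big(1-\phi(E_\chi)|G|^{-n}\big)\geq\beta_a^+\epsilon_a^++\beta_a^-\epsilon_a^-.\qedhere
$$
\end{proof}

\subsection{Proof of Proposition~\ref{P:critical}}\label{SS:critical}

Let $f=\mu_{u,n}(U_{T,H})/\mu_u(U_{T,H})$, a random variable that is defined almost surely. Since the $U_{T,H}$ form a countable partition of $\cP$,
\begin{equation}\label{E:sandwich}
\E\big((f-1)^+\big)\leq D_{u,n}(T)=\E\big((1-f)^+\big).
\end{equation}
We have $\Prob(d(H)\leq n)\to 1$ by Lemma~\ref{L:tail}. So Theorem~\ref{T:compare} and Lemmas~\ref{L:negligible}, \ref{L:generate} and \ref{L:Delta} give $f\geq\xi\cL$, where $\xi=1-o_P(1)$ is non-negative and
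$$
\cL=\prod_{a,\pm}(1-\epsilon_a^\pm)^{N_a^\pm}e^{\beta_a^\pm\epsilon_a^\pm}.
$$
As the $\epsilon_a^\pm$ tend to $0$ uniformly,
$$
\log\cL=-\sum_{a,\pm}\epsilon_a^\pm(N_a^\pm-\beta_a^\pm)-\left(\tfrac12+o(1)\right)\sum_{a,\pm}(\epsilon_a^\pm)^2N_a^\pm.
$$

Condition on $r$, so that the $N_a^\pm$ are independent Poisson variables. By Lemma~\ref{L:epsilon}, we have $\sum_\pm(\epsilon_a^\pm)^2\beta_a^\pm=(1+o(1))2^r\theta_{n,a}^2$, and by Equation~\eqref{E:ratio} we have $\sum_{k/2<a<k}\theta_{n,a}^2\to 0$. So the terms with $a<k$ contribute $o_P(1)$ to both sums, since they have mean $0$ and variance $o(1)$ in the first, and mean $o(1)$ in the second. For $a=k$ we have $\beta_k\to\infty$. The central limit theorem and the law of large numbers for Poisson variables then show that the first sum tends in distribution to a centered normal variable of variance $\sigma^2=2^r\theta^2$, and the second tends in probability to $\sigma^2$.

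Hence $\xi\cL$ converges in distribution to $\cL_\infty=\exp(\sigma W-\sigma^2/2)$, where $W$ is standard normal and independent of $r$. A direct integration gives
$$
\E\big((1-\cL_\infty)^+\big)=\E\big((\cL_\infty-1)^+\big)=\E\big(2\Phi(\sigma/2)-1\big)=\Psi_u(\theta).
$$
The function $(1-x)^+$ is bounded, continuous and non-increasing on $[0,\infty)$, so the equality in \eqref{E:sandwich} gives $\limsup D_{u,n}(T)\leq\Psi_u(\theta)$. The inequality in \eqref{E:sandwich} and Fatou's lemma give $\liminf D_{u,n}(T)\geq\Psi_u(\theta)$. \qed

\subsection{Proof of Theorem~\ref{T:cutoff}}

By compactness of $[0,\infty]$, it is enough to show that $D_{u,n}(\{\Sym(k)\})\to\Psi_u(\theta)$ along any sequence with $n\to\infty$ and $\theta_{n,k}\to\theta\in[0,\infty]$. We may also assume that either $k<n/v$ throughout or $k\geq n/v$ throughout.

If $k<n/v$, then $\theta=0$ by Equation~\eqref{E:small}. The distance is non-decreasing in $k$, so it tends to $0$ by Proposition~\ref{P:critical} applied with $\lceil n/v\rceil$ in place of $k$. If $k\geq n/v$ and $\theta<\infty$, then Proposition~\ref{P:critical} applies directly.

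Suppose $\theta=\infty$. The count of fixed points in the proof of Lemma~\ref{L:epsilon} gives $\epsilon_k^+\geq k^{1-n}/2$ for all $k\geq 7$. By Proposition~\ref{P:Poisson}, the means of $N_k^+$ under $\mu_u$ and $\mu_{u,n}$ differ by $\beta_k\epsilon_k^+\geq\frac12\theta_{n,k}\beta_k^{1/2}$, and both variances are at most $\beta_k$. So the distance tends to $1$ by Chebyshev's inequality.

For the last statement, let $k_n$ be the least $k\geq 2$ with $\theta_{n,k}\geq n^{-1/4}$. For large $n$, Equation~\eqref{E:small} gives $k_n>n/v$. Then $\theta_{n,k_n-1}\to 0$ by definition, and $\theta_{n,k_n+1}\to\infty$ by Equation~\eqref{E:ratio}. Finally, $\log\theta_{n,k}^2=((1+o(1))vk-2n)\log k$ as $k\to\infty$, so these two limits force $k_n\sim 2n/v$. \qed

\section{Examples}\label{S:examples}

\begin{example}[Balanced presentations]
For $u=0$ and for $u=1$, Theorem~\ref{T:Main} gives $2^nD_{u,n}\to\prod_{i\geq 1}(1-2^{-i})\approx 0.2888$. For $u=-1$ the limit is twice as large.
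\end{example}

\begin{example}[Finite groups]
For $u\geq 1$, we have
$$
\Prob(X_{u,n}\text{ is finite})=\sum_{H\text{ finite}}\mu_u(\{H\})+O(2^{-n-u}).
$$
The convergence of $\mu_{u,n}(\{H\})$ for each $H$ is \cite[Corollary 11.6]{LW}. That result leaves open the possibility that, with probability bounded away from $0$, the group $X_{u,n}$ is finite of order tending to infinity. Theorem~\ref{T:Main} rules this out.
\end{example}

\begin{example}[Pro-solvable and pro-$p$ quotients]
By Theorem~\ref{T:variety}, for every integer $u$ the maximal pro-solvable quotient of $X_{u,n}$ converges in total variation at a rate of exact order $2^{-n}$, and the maximal pro-$p$ quotient at a rate of exact order $p^{-n}$.
\end{example}

\end{document}
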